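\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{stmt}[thm]{Statement}
\numberwithin{equation}{section}

\newcommand{\upto}{\mathbin{\upharpoonright}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\leT}{\le_{\mathrm{T}}}
\newcommand{\geT}{\ge_{\mathrm{T}}}
\newcommand{\eqT}{\equiv_{\mathrm{T}}}
\newcommand{\RCA}{\mathbf{RCA}_0}
\renewcommand{\phi}{\varphi}

\title{Intrinsic density by a single diagonalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Astor showed that the Turing degrees of infinite sets with intrinsic density~0,
and more generally of infinite co-infinite sets with any intrinsic density, are
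exactly those that are high or compute a diagonally non-computable function. We
give a short proof whose main step is one diagonalization: if $f$ is eventually
different from every computable function, then its prefixes of length
$1,2,4,8,\dots$ form a set with intrinsic density~0. Traces, Kolmogorov
complexity, and Jockusch's upward closure theorem are not needed.

The same proof, read in $\RCA$, gives the reverse-mathematical form of the
theorem, for which a separate construction was previously used.
\end{abstract}

\maketitle

\section{Introduction}

Since Post, computability theorists have asked how much information it takes to
produce a thin infinite set. Asymptotic density is a familiar measure of
thinness, and Jockusch and Schupp \cite{JS} made it the basis of a theory of
computation with rare errors. It depends, however, on the order in which the
natural numbers are listed. Astor \cite{Astor15} removed this dependence by
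requiring all computable orders to give the same answer.

\begin{defn}
For $S\subseteq\omega$, let $\rho_N(S)=\abs{S\cap[0,N)}/N$. The \emph{density} of
$S$ is $\lim_N\rho_N(S)$, if this exists, and its \emph{upper density} is
$\limsup_N\rho_N(S)$. An injection $p:\omega\to\omega$ \emph{samples} $A$ with
(upper) density $r$ if $p^{-1}(A)$ has (upper) density $r$. The set $A$ has
\emph{intrinsic density} $r$ if every computable permutation samples it with
density $r$.
\end{defn}

The main theorem of \cite{Astor18} (Corollaries~2.7 and~2.9 there) says that a
Turing degree contains an infinite set with intrinsic density~0 iff it contains
an infinite co-infinite set with some intrinsic density, iff it is high or
computes a diagonally non-computable (DNC) function. Theorem~3.12 of that paper
is the corresponding equivalence over $\RCA$.

Astor's construction has three stages. First, a theorem of Kjos-Hanssen, Merkle,
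and Stephan \cite[Theorem~5.1]{KMS}, involving Kolmogorov complexity, supplies a
function that eventually escapes every computable \emph{trace}, here a sequence
of lists with at most $n^2$ guesses at the $n$-th value. Next, a dense sampling
of the graph of this function is converted into a trace. Finally, Jockusch's
upward closure theorem \cite{Jockusch73} provides a set in the required degree.
For $\RCA$ there is a second proof, which builds one set from a dominant function
and another, using a universal machine and prefix-free codes, from a DNC
function. The closest later arguments we know also begin with a function that
escapes traces. These are Miller's sufficient condition on the principal
function of a set \cite[Section~3]{Miller}, and the set-theoretic analogue of
Astor's theorem due to Brech, Brendle, and Telles \cite[Section~2]{BBT}, which
rests on Bartoszy\'nski's characterization of $\mathrm{non}(\mathcal{M})$
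\cite{Bartoszynski}.

Our observation is that it is enough to escape \emph{one} guess at each value.
Regard a sampling as a list of strings, and read off the $i$-th entry of the
$i$-th string. If $f$ eventually differs from this diagonal, then, with finitely
many exceptions, a prefix of $f$ of length $\ell$ cannot be listed before
place~$\ell$. The prefixes of length $1,2,4,8,\dots$ are therefore sampled with
density~0. They also form a set with exactly the degree of $f$, which removes the
need for the upward closure theorem.

The ingredients are not new. Sets of prefixes go back to Dekker and Myhill
\cite{DM}; Astor uses them for intrinsic lower density~0, and uses a sparse set
of prefixes, with lengths computed from the oracle, in the DNC case of his second
proof \cite[Theorems~2.1 and~3.11]{Astor18}. Reading different coordinates from
different guesses is Bartoszy\'nski's device for turning a trace into a function
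\cite{Bartoszynski}. Our contribution is to apply this device directly to the
sampling, so that a single construction of a few lines covers the high case, the
DNC case, and the formalization. The remaining implications follow known
arguments, which we credit as they occur and give in full.

In Section~\ref{sec:degrees}, we prove the theorem on Turing degrees. Beyond
elementary computability theory, we quote only Martin's theorem \cite{Martin}: a
degree $\mathbf{a}$ is high ($\mathbf{a}'\geT\emptyset''$) iff it computes a
\emph{dominant} function, one that eventually exceeds each computable function.
In Section~\ref{sec:reverse}, we check that the proof goes through in $\RCA$,
for which our reference is Simpson \cite{Simpson}.

Functions are total unless called partial, and $\phi_e$ is the $e$-th partial
computable function. A function $g$ is \emph{DNC} if $g(e)\ne\phi_e(e)$ whenever
$\phi_e(e)$ converges, and a degree is DNC if it computes such a function. We
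identify numbers with finite strings of numbers through a standard primitive
recursive bijection, in which the code of a string is at least its length. The
length of $\sigma$ is $\abs{\sigma}$, and $(\sigma)_i$ is its entry in place~$i$,
counting from~0; we set $(\sigma)_i=0$ if $i\ge\abs{\sigma}$. Lastly, $f\upto n$
is the string $(f(0),\dots,f(n-1))$, and $D_m$ is the finite set with canonical
index~$m$.

\section{Eventual difference in the Turing degrees}\label{sec:degrees}

Both sides of the theorem will be compared with the following notion.

\begin{defn}
A function $f$ is \emph{eventually different} if each computable function agrees
with $f$ on only finitely many inputs.
\end{defn}

The first comparison is part of \cite[Theorem~5.1]{KMS}. In the proof below, the
first paragraph uses Jockusch's method of combining several diagonal values in a
tuple \cite{Jockusch89}, and the second follows \cite{KMS}.

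\begin{prop}\label{prop:ed}
A set computes an eventually different function iff it computes a dominant
function or a DNC function.
\end{prop}

\begin{proof}
A dominant function is itself eventually different. Suppose $g$ is DNC. Choose a
computable $d$ such that $\phi_{d(e,n)}$ is constant with value $(\phi_e(n))_e$
whenever $\phi_e(n)$ converges, and let
\[
f(n)=\bigl(g(d(0,n)),\dots,g(d(n,n))\bigr).
\]
If $\phi_e$ is total and $n\ge e$, the strings $f(n)$ and $\phi_e(n)$ differ in
place~$e$. Thus $f$ is eventually different.

Conversely, let $f$ be eventually different, and let
$S=\{e:\phi_e(e){\downarrow}=f(e)\}$. If $S$ is finite, adding 1 to $f$ on $S$
gives a DNC function. If $S$ is infinite, then $f$ computes the total function
\[
t(n)=\min\{s:\text{for some $e\in[n,s]$, $\phi_e(e)$ outputs $f(e)$ within $s$ steps}\}.
\]
To see that $t$ is dominant, take a computable $u$, which we may assume to be
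nondecreasing. Let $h(e)=\phi_e(e)$ if this converges within $u(e)$ steps, and
$h(e)=0$ otherwise. If $t(n)\le u(n)$, then $h(e)=f(e)$ for some $e\ge n$. Since
$h$ is computable, this happens for only finitely many $n$.
\end{proof}

Next comes the lower bound. The argument is that of
\cite[Theorem~2.4]{Astor18}, rearranged to produce a permutation at once; the
original produces an injection and then appeals to a lemma of \cite{Astor15}.
Beros, Khan, and Kjos-Hanssen use a similar argument for canonical immunity
\cite[Theorem~5.5]{BKK}.

\begin{thm}\label{thm:lower}
Let $A$ be an infinite set that no computable permutation samples with upper
density~1. Then $A$ computes an eventually different function.
\end{thm}

\begin{proof}
Let $f(n)$ be the canonical index of the set of the $n!$ least elements of $A$,
and suppose that a computable $h$ agrees with $f$ infinitely often. Put
$E_n=D_{h(n)}$ if this set has $n!$ elements, and $E_n=\emptyset$ otherwise.
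Writing out each $E_n$ in increasing order, form the list
\[
E_0,\ 0,\ E_1,\ 1,\ E_2,\ 2,\ \dots
\]
and keep only the first occurrence of each number. What remains is a computable
permutation $\pi(0),\pi(1),\dots$, in which all of $E_n$ appears within the first
$N_n=n+\sum_{j\le n}j!$ places.

For $n\ge4$, we have $n\le(n-1)!$ and $\sum_{j\le n-2}j!\le(n-1)!$, so
$N_n\le n!+3(n-1)!$. If also $h(n)=f(n)$, then
\[
\rho_{N_n}(\pi^{-1}(A))\ge\frac{n!}{N_n}\ge\frac{n}{n+3}.
\]
Hence $\pi$ samples $A$ with upper density~1, a contradiction.
\end{proof}

We now come to the construction. For any function $f$, let
\[
P_f=\{f\upto 2^k:k\in\omega\}.
\]
This set is infinite and computable from $f$. It also computes $f$, since $f(i)$
can be read from any member longer than~$i$.

\begin{thm}\label{thm:prefix}
If $f$ is eventually different, then every computable injection samples $P_f$
with density~0.
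\end{thm}

\begin{proof}
Let $p$ be a computable injection. The diagonal $i\mapsto(p(i))_i$ is computable,
so there is a $b$ such that $(p(i))_i\ne f(i)$ for all $i\ge b$. Therefore,
\begin{equation}\label{eq:late}
\text{if $i\ge b$ and $p(i)$ is a prefix of $f$, then $\abs{p(i)}\le i$.}
\end{equation}
So if $b\le i<N$ and $p(i)\in P_f$, then $p(i)$ is one of the at most
$1+\log_2N$ members of $P_f$ shorter than~$N$. As $p$ is injective,
\[
\rho_N(p^{-1}(P_f))\le\frac{b+1+\log_2N}{N}\longrightarrow0.\qedhere
\]
\end{proof}

Together, these three results give Astor's characterization.

\begin{cor}\label{cor:main}
For a Turing degree $\mathbf{a}$, the following are equivalent:
\begin{enumerate}
\item $\mathbf{a}$ is high or DNC;
\item $\mathbf{a}$ computes an eventually different function;
\item $\mathbf{a}$ contains an infinite set with intrinsic density~0;
\item $\mathbf{a}$ contains an infinite co-infinite set with an intrinsic density;
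\item $\mathbf{a}$ computes an infinite set that no computable permutation samples
with upper density~1.
\end{enumerate}
\end{cor}

\begin{proof}
Proposition~\ref{prop:ed} and Martin's theorem give (1)$\Leftrightarrow$(2).

For (2)$\Rightarrow$(3), take a set $B\in\mathbf{a}$ and an eventually different
$g\leT B$, and let $f(n)=2g(n)+B(n)$. Then $f$ is eventually different, since
$h(n)=f(n)$ implies $\lfloor h(n)/2\rfloor=g(n)$. Now $P_f\eqT f\eqT B$, and
$P_f$ has intrinsic density~0 by Theorem~\ref{thm:prefix}.

A set with density~0 is co-infinite, so (3)$\Rightarrow$(4). If $A$ is as in (4),
then $A$ or its complement has intrinsic density at most $\frac12$, which gives
(5). Finally, (5)$\Rightarrow$(2) is Theorem~\ref{thm:lower}.
\end{proof}

Clause (5) contains the 0-1 law of \cite[Corollary~2.8]{Astor18}: in a degree
that is neither high nor DNC, every infinite set is sampled with upper density~1
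by some computable permutation. Also, since Theorem~\ref{thm:prefix} handles all
injections while Theorem~\ref{thm:lower} needs only permutations, the corollary
holds whichever class is used to define intrinsic density.

Astor states the result in terms of traces as well. A set $B$ is \emph{weakly
computably traceable} if there is a computable bound $h$ such that, for each
$F\leT B$, some computable $v$ satisfies $\abs{D_{v(n)}}\le h(n)$ for all $n$ and
$F(n)\in D_{v(n)}$ for infinitely many~$n$. We have not needed this notion, but
\eqref{eq:late} recovers that formulation too, without appeal to \cite{KMS}.

\begin{cor}
The degrees described in Corollary~\ref{cor:main} are exactly those that are not
weakly computably traceable.
\end{cor}

\begin{proof}
If $B$ computes no eventually different function, it is weakly computably
traceable with bound~1. Suppose instead that $f\leT B$ is eventually different.
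Given a computable bound $h$, which we may take to be positive, let
$F(n)=f\upto(h(0)+\dots+h(n))$. Given a computable $v$ obeying this bound, pad each
$D_{v(n)}$ to size $h(n)$, and list these sets one after another as
$p(0),p(1),\dots$. If $F(n)\in D_{v(n)}$, then $F(n)=p(i)$ for some $i$ with
$n\le i<\abs{F(n)}$. By \eqref{eq:late}, whose proof did not use injectivity,
this is impossible for large~$n$.
\end{proof}

\section{Eventual difference in reverse mathematics}\label{sec:reverse}

No further construction is needed over $\RCA$. We recall the principles
involved, restate them in terms of oracles, and then check which axioms the
proofs above use. From here on, ``finite'' and ``infinite'' mean bounded and
unbounded. The setting is that of H\"olzl, Raghavan, Stephan, and Zhang
\cite{HRSZ}.

\begin{defn}[Weakly represented families]
A set $W$ \emph{weakly represents} a family $\{f_e\}$ of partial functions if
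\begin{itemize}
\item $f_e(x){\downarrow}=y$ iff $\langle e,x,y,z\rangle\in W$ for some $z$;
\item $\langle e,x,y,z\rangle\in W$ implies $\langle e,x,y,z'\rangle\in W$ for all
$z'>z$; and
\item the domain of each $f_e$ is closed downwards.
\end{itemize}
\end{defn}

\begin{stmt}[$\mathbf{AVOID}$]
Given a weakly represented family $\{f_e\}$, some function agrees with each total
$f_e$ on only finitely many inputs.
\end{stmt}

\begin{stmt}[$\mathbf{ID0}$]
Given a weakly represented family $\{f_e\}$, some infinite set is sampled with
density~0 by each total injective $f_e$.
\end{stmt}

\begin{stmt}[$\mathbf{DNRW}\lor\mathbf{DOM}$]
Given a weakly represented family $\{f_e\}$, some function $g$ either eventually
exceeds each total $f_e$, or satisfies $g(e)\ne f_e(e)$ whenever $f_e(e)$
converges.
\end{stmt}

The word ``infinite'' is implicit in the statement of $\mathbf{ID0}$ in
\cite{Astor18}; without it, the empty set would be a solution.

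We use the following standard facts about $\RCA$. It proves $\Sigma^0_1$ bounding
and bounded $\Sigma^0_1$ comprehension, the latter saying that every bounded
$\Sigma^0_1$-definable collection of numbers is a set
\cite[Theorem~II.3.9]{Simpson}. It proves the enumeration and $s$-$m$-$n$
theorems for the partial functions $\phi^X_e$. It also proves that the total ones
exist as sets and are closed under composition, primitive recursion, and searches
that always terminate.

\begin{prop}\label{prop:oracle}
Over $\RCA$, the three statements above are equivalent, respectively, to the
assertions that for every set $X$ there is
\begin{enumerate}
\item[(a)] a function eventually different from every $X$-computable function;
\item[(b)] an infinite set sampled with density~0 by every $X$-computable
injection;
\item[(c)] a function that is dominant or DNC relative to $X$.
\end{enumerate}
\end{prop}

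\begin{proof}
This is the usual translation; compare \cite[Theorem~3.9]{Astor18}. If $W$ weakly
represents $\{f_e\}$, then the $f_e$ are uniformly partial $W$-computable, so a
solution for $X=W$ is a solution for the family. The only adjustment is in the
DNC case, where we replace $g$ by $g\circ c$, for a computable $c$ with
$\phi^W_{c(e)}(x)\simeq f_e(e)$.

Conversely, given $X$, put $\langle 2e,x,y,z\rangle$ in $W$ if
$\phi^X_e(0),\dots,\phi^X_e(x)$ all converge within $z$ steps, the last with
output~$y$. Put $\langle 2e+1,x,y,z\rangle$ in $W$ if $\phi^X_e(e)$ outputs $y$
within $z$ steps. In the family weakly represented by $W$, we have
$f_{2e}=\phi^X_e$ whenever $\phi^X_e$ is total (by $\Sigma^0_1$ bounding), and
$f_{2e+1}(x)\simeq\phi^X_e(e)$ for all~$x$. So a solution for this family is a
solution for $X$, once $g$ is replaced by $e\mapsto g(2e+1)$ in the DNC case.
\end{proof}

\begin{thm}
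$\RCA$ proves that $\mathbf{ID0}$, $\mathbf{AVOID}$, and
$\mathbf{DNRW}\lor\mathbf{DOM}$ are equivalent.
\end{thm}

\begin{proof}
Fix $X$. By Proposition~\ref{prop:oracle}, it suffices to show that objects as in
(a), (b), and (c) can be obtained from one another. We relativize the first three
proofs of Section~\ref{sec:degrees} to~$X$.

Proposition~\ref{prop:ed} gives (a)$\Leftrightarrow$(c). In its first paragraph,
$f$ is primitive recursive in $g$. In its second, $S$ is $\Sigma^0_1$-definable.
If $S$ is bounded, it is a set by bounded $\Sigma^0_1$ comprehension, so we can
modify $f$ on~$S$. If it is unbounded, the search defining $t$ always terminates,
so $t$ exists. We make $u$ nondecreasing by taking running maxima, and a bound on
the agreements of $h$ with $f$ then bounds the $n$ with $t(n)\le u(n)$.

Theorem~\ref{thm:lower} gives (b)$\Rightarrow$(a). Since $A$ is unbounded, $f$
exists by search and primitive recursion. The displayed list is primitive
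recursive in $h$, and we define $\pi(i)$ recursively as its first entry outside
$\{\pi(0),\dots,\pi(i-1)\}$. Then $\pi$ is an $X$-computable injection, and
$\Sigma^0_1$ induction shows that entry $i$ of the list is among
$\pi(0),\dots,\pi(i)$. This justifies the bound $N_n$. The estimate for
$\rho_{N_n}$ is finite counting, and it shows that $\pi$ does not sample $A$ with
density~0.

Theorem~\ref{thm:prefix} gives (a)$\Rightarrow$(b). The set $P_f$ exists by
$\Delta^0_1$ comprehension, and is unbounded because it contains arbitrarily long
strings. For each $X$-computable injection $p$, we apply the hypothesis on $f$ to
the single function $i\mapsto(p(i))_i$ to obtain~$b$. The displayed estimate then
follows from the finite pigeonhole principle, which $\RCA$ proves.
\end{proof}

\end{document}
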